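\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{On the non-integrability and chaotic tumbling of a heavy rigid body
in an ideal fluid with circulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chaplygin's equations for the plane motion of a heavy rigid body in an ideal
fluid with nonzero circulation are studied for all values of the parameters.
It is proved that an additional real-analytic or real-meromorphic integral
exists only in the three known cases. In all other cases every sufficiently
high energy level carries a horseshoe. Motions with prescribed numbers of
somersaults are constructed, and the topological entropy is shown to grow at
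least as the logarithm of the energy.
\end{abstract}

\section{Introduction and earlier results.}

In 1926 S.\,A.\,Chaplygin \cite{Ch} derived the equations of plane motion of a
rigid body of arbitrary shape in an irrotational flow with constant
circulation, and integrated them in the absence of gravity. V.\,V.\,Kozlov
\cite{Ko} found an integrable case for a heavy body with equal added masses.
The geometric structure of the equations is studied in \cite{GV,VKM}, and
problems on falling bodies are surveyed in \cite{BKM}.

A.\,V.\,Borisov and I.\,S.\,Mamaev \cite{BM} reduced the problem to a
Hamiltonian system with two degrees of freedom. They found a third integrable
case and an invariant relation of Hess type. They observed that there are no
further cases with a linear or quadratic integral, and left open the question
of integrals of higher degree. They also obtained non-integrability by the
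Poincar\'e--Mel'nikov method under three assumptions: the weight is small, the
added masses are different, and the parameters $\chi,\zeta$ that describe the
asymmetry of the body vanish. We know of no later result that removes these
assumptions. For equal added masses the system is a pendulum coupled to an
oscillator. The classical theorem on such systems \cite{HM} requires weak
coupling.

We use large energy in place of small weight. The system then becomes a
pendulum with slowly varying parameters. The role of a varying separatrix in
producing chaos in such systems is well known \cite{KW,Ne}. Solutions with
prescribed itineraries and with long clusters of oscillations were constructed
in \cite{FMT,GKMO}. In our problem the variation of the separatrix tends to
zero together with the frequency, and there may be two saddles of almost equal
energy. We therefore give a direct construction by lower and upper solutions
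\cite{DH}. Barriers of this kind were used for transition layers in
\cite{AMP}, and to prove positivity of entropy in \cite{An}.

Below we settle the question of \cite{BM}: the three known cases are the only
ones with an additional integral, of any degree and even in the
real-meromorphic class (Theorem~\ref{main}). No parameter of the body or of
the fluid is assumed to be small. We also show that in every other case the
numbers of somersaults on successive loops of the trajectory can be chosen
independently, from a range that grows with the energy (Theorem~\ref{turns}).

\section{Equations of motion. Hamiltonian description.}

We keep the notation of \cite{BM}. The numbers $a_1,a_2,b>0$ are the masses
and the moment of inertia, added ones included. The constant $\lambda\ne0$ is
the circulation times the density, $\mu$ is the weight, $(\xi,\eta)$ is the
center of mass, and $\chi,\zeta$ are the asymmetry parameters. The phase
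variables are the momenta $p_1,p_2$ in the body axes, the angular momentum $M$
and the rotation angle $\varphi$. Put
$$
p=p_1+ip_2,\quad v=\frac{p_1}{a_1}+i\frac{p_2}{a_2},\quad
s=\chi+i\zeta,\quad r=\xi+i\eta,\quad \nu=\frac\mu\lambda .
$$
The reduced system of \cite[Section 3]{BM} reads
\begin{equation}\label{eq}
\begin{split}
\dot p&=-\frac{iM}{b}(p-s)+i\lambda v-i\mu e^{-i\varphi},\\
\dot M&=\im\bigl(\overline{(p-s)}\,v\bigr)-\mu\re(re^{i\varphi}),\qquad
\dot\varphi=\frac Mb .
\end{split}
\end{equation}
In the variables $\varphi$, $M$ and $P=P_1+iP_2=(p-s)e^{i\varphi}$ it takes
the Hamiltonian form
$$
\dot\varphi=H_M,\quad \dot M=-H_\varphi,\quad
\dot P_1=-\lambda H_{P_2},\quad \dot P_2=\lambda H_{P_1},
$$
where subscripts on $H$ denote partial derivatives and
\begin{equation}\label{H}
H=\frac12\left(\frac{p_1^2}{a_1}+\frac{p_2^2}{a_2}+\frac{M^2}{b}\right)
-\nu\re P+\mu\im(re^{i\varphi}).
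\end{equation}
The origin $(x,y)$ of the body axes has velocity $ve^{i\varphi}$. Since
$\dot P=i\lambda ve^{i\varphi}-i\mu$, we have
\begin{equation}\label{pos}
x+iy=\nu t-\frac{i}{\lambda}P+\mathrm{const}.
\end{equation}

For large $h$ the level $\mathcal E_h=\{H=h\}$ meets each hyperplane
$\varphi=\mathrm{const}$ in an ellipsoid. It is a compact connected analytic
manifold, diffeomorphic to $S^2\times S^1$.

\medskip
\noindent\textbf{Remark.} \textit{The reflection
$(p,s,r,\varphi,M,\lambda)\mapsto(-\bar p,-\bar s,-\bar r,-\varphi,-M,-\lambda)$
preserves the form of \eqref{eq}. So does a quarter turn of the body axes,
which exchanges $a_1$ and $a_2$. Both preserve the cases listed in the next
section. From Section~4 on we may therefore assume that $\lambda>0$ and
$a_1\le a_2$.}

\section{Integrable cases. The classification theorem.}

An additional integral $F$ is known in three cases.

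\medskip
{\bf 1.} $\mu=0$ (Chaplygin \cite{Ch}), with $F=M+|P|^2/(2\lambda)$.

{\bf 2.} $a_1=a_2$ and $s=0$ (Kozlov \cite{Ko}), with
$F=M^2/(2b)+\mu\im(re^{i\varphi})$.

{\bf 3.} $a_1=a_2=a$ and $s=i\lambda r$, that is, $\chi=-\lambda\eta$ and
$\zeta=\lambda\xi$ (Borisov and Mamaev \cite{BM}). Here one can take
$F=M+|P-a\nu|^2/(2\lambda)$.

\medskip
The meaning of the third case is seen from the following form of $H$, which
we shall need later. Let $a_1=a_2=a$ and $s\ne0$. Define $P_0$ by
$\bar P_0s=ia\mu r$, and put $Q=P-P_0$, $d=a\nu-P_0$. Substituting
$p=s+Pe^{-i\varphi}$ in \eqref{H} gives
\begin{equation}\label{Hsym}
H=\frac{M^2}{2b}+\frac{|Q-d|^2}{2a}+\frac1a\re\bigl(\bar Qse^{i\varphi}\bigr)
+\mathrm{const},\qquad \bar d=a\nu\,\frac{s-i\lambda r}{s}.
\end{equation}
Thus $d=0$ exactly in cases 1 and 3. Then $H$ is invariant under the
simultaneous rotation of $Q$ and $\varphi$.

A function is called real-meromorphic if it is locally a quotient of
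real-analytic functions. This class contains all polynomial and rational
functions of $p_1,p_2,M,\cos\varphi,\sin\varphi$. Let $\mathrm{Ent}(h)$ be the
topological entropy of the flow on $\mathcal E_h$. Put $\sigma=1/2$ if
$a_1\ne a_2$, and $\sigma=1/4$ if $a_1=a_2$.

\begin{theorem}\label{main}
Let $\lambda\ne0$. The system \eqref{eq} has a real-meromorphic first integral
functionally independent of $H$ if and only if one of the cases {\rm 1--3}
holds. In every other case there is $h_0$ such that for all $h>h_0$:
\begin{enumerate}
\item[\rm(i)] the level $\mathcal E_h$ contains a hyperbolic periodic orbit
with a transverse homoclinic orbit;
\item[\rm(ii)] every real-meromorphic first integral of the flow on
$\mathcal E_h$ is constant.
\end{enumerate}
Moreover, outside the cases {\rm 1--3},
\begin{equation}\label{ent}
\liminf_{h\to\infty}\frac{\mathrm{Ent}(h)}{\ln h}\ge
\frac{\sigma|\lambda|}{2\pi\max(a_1,a_2)} .
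\end{equation}
\end{theorem}

The proof occupies the rest of the paper. From now on, none of the cases 1--3
holds.

\section{High energies. Reduction to a slowly varying pendulum.}

Write $P=P_0+\rho e^{i(\psi+\psi_0)}$ and $\theta=\varphi-\psi-\theta_0$, with
constants $P_0,\psi_0,\theta_0$ chosen below. Put $G=M+\rho^2/(2\lambda)$. The
pairs $(\theta,M)$ and $(\psi,G)$ are canonical, and
$\dot\psi=\lambda H_\rho/\rho$. Where $\dot\psi>0$, we solve $H=h$ for $G$ and
take $\psi$ as the time. The Hamiltonian of the variables $\theta,M$ is then
$-G$.

We shall choose a small $\eps$ of order $h^{-\sigma}$ and set $M=m/\eps$,
$\tau=\psi/\eps$. With a prime denoting $d/d\tau$, the equations become
\begin{equation}\label{K}
\theta'=K_m,\qquad m'=-K_\theta,\qquad \psi=\eps\tau .
\end{equation}
Here $K=-\eps^2G$, up to an arbitrary function of $\psi$ and $\eps$. We claim
that $K(\theta,m,\psi,\eps)$ can be taken $2\pi$-periodic in $\theta$ and
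$\psi$, smooth for $|m|\le m_1$ and small $\eps\ge0$, and with the following
two properties.

\begin{enumerate}
\item[(A)] At $\eps=0$ it equals $K_0=\frac12A(\theta)m^2-W(\theta)$, where
$A>0$ and $W\ge0$. The function $W$ has zeros, and $W_{\theta\theta}>0$ at
each of them. Also $K_0>0$ for $|m|=m_1$.
\item[(B)] For an integer $k\ge1$, a constant $c>0$ and a smooth function
$f(\theta,m)$,
$$
K_\psi=\eps^k\bigl[(cW+fK_0)\sin\psi+O(\eps)\bigr].
$$
\end{enumerate}
Remainders in such expansions are uniform together with their derivatives in
$\theta,m,\psi$.

\medskip
{\bf Different added masses.} Here $a_1<a_2$ and $\nu\ne0$. Put
$P=\operatorname{sgn}(\nu)\rho e^{i\psi}$ and $\theta=\varphi-\arg P$, so that
$p=s+\rho e^{-i\theta}$. Then
$$
H=\frac{M^2}{2b}+\frac12D(\theta)\rho^2
+\bigl(S(\theta)-|\nu|\cos\psi\bigr)\rho+U(\theta+\psi),
$$
where $U$ is a trigonometric polynomial and
$$
D=\frac{\cos^2\theta}{a_1}+\frac{\sin^2\theta}{a_2},\qquad
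S=\frac{\chi\cos\theta}{a_1}-\frac{\zeta\sin\theta}{a_2}.
$$
Let $\eps=(2h)^{-1/2}$ and $u=\eps\rho$. The equation $H=h$ becomes
\begin{equation}\label{u}
\frac{m^2}{b}+Du^2+2\eps u\,(S-|\nu|\cos\psi)+2\eps^2U=1 .
\end{equation}
Fix $m_1>0$ with $b(1-a_1/a_2)<m_1^2<b$. For $|m|\le m_1$, equation \eqref{u}
has a smooth solution $u=u_0+O(\eps)$, where $u_0=\sqrt{(1-m^2/b)/D}$. We take
$$
K=\frac{a_1-u^2}{2\lambda}-\eps m+\frac{\eps|\nu|a_1^{3/2}}{\lambda}\cos\psi .
$$
Then $K_0=(a_1-u_0^2)/(2\lambda)$, and (A) holds with
$$
A=\frac1{\lambda bD},\qquad
W=\frac{D^{-1}-a_1}{2\lambda}=\frac{(1-a_1/a_2)\sin^2\theta}{2\lambda D}.
$$
Differentiating \eqref{u} gives
$uu_\psi=-\eps|\nu|u_0D^{-1}\sin\psi+O(\eps^2)$. Hence
\begin{align*}
K_\psi&=\frac{\eps|\nu|}{\lambda}\left(\frac{u_0}{D}-a_1^{3/2}\right)\sin\psi
+O(\eps^2)\\
&=2\eps|\nu|\left(\sqrt{a_1}\,W-\frac{K_0}{D(u_0+\sqrt{a_1})}\right)\sin\psi
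+O(\eps^2).
\end{align*}
This is (B) with $k=1$ and $c=2|\nu|\sqrt{a_1}$. Finally,
$\dot\psi=\lambda D+O(\eps)$.

\medskip
{\bf Equal added masses.} Here $s\ne0$ and $d\ne0$ in \eqref{Hsym}. Put
$Q=\rho e^{i\psi}d/|d|$ and $\theta=\varphi+\arg s-\arg Q$. Then
$$
H=\frac{M^2}{2b}+\frac{\rho^2-2g\rho}{2a}+h_*,\qquad
g=|d|\cos\psi-|s|\cos\theta ,
$$
with a constant $h_*$. Let $\eps=\bigl(2a(h-h_*)\bigr)^{-1/4}$, and fix
$m_1>0$ with $m_1^2>4b|s|/a$. The equation $H=h$ gives
$$
\rho=g+\eps^{-2}\sqrt{1-\eps^2am^2/b+\eps^4g^2}
=\eps^{-2}+g-\frac{am^2}{2b}+O(\eps^2),
$$
and therefore
$$
\eps^2\rho^2=\eps^{-2}-\frac{am^2}{b}+2g\eps^2\rho
=\eps^{-2}+2(1+\eps^2g)\left(g-\frac{am^2}{2b}\right)+O(\eps^4).
$$
Set
$$
W=\frac{|s|}{\lambda}(1-\cos\theta),\qquad K_0=\frac{am^2}{2\lambda b}-W,
\qquad g_0=|d|\cos\psi-|s| .
$$
Then $g=g_0+\lambda W$ and $g-am^2/(2b)=g_0-\lambda K_0$. Dropping from
$-\eps^2G$ the terms that depend only on $\psi$ and $\eps$, we obtain
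$$
K=K_0-\eps m-\eps^2g_0(W-K_0)+\eps^2\lambda WK_0+O(\eps^4).
$$
So (A) holds, and
$$
K_\psi=\eps^2|d|\,(W-K_0)\sin\psi+O(\eps^4).
$$
This is (B) with $k=2$ and $c=|d|$. Finally, $\dot\psi=\lambda/a+O(\eps^2)$.

\medskip
In both cases the domain $|m|\le m_1$ is a part of $\mathcal E_h$ on which
\begin{equation}\label{speed}
\dot\psi\ge\lambda/a_2-O(\eps)>0 .
\end{equation}

\section{Motion near the separatrices. Solutions with prescribed numbers of turns.}

In this section $K$ is any function with properties (A) and (B), and $\eps>0$
is sufficiently small. The angle $\theta$ is treated as a real variable. The
letters $C,C_i,c_i$ denote positive constants independent of $\eps$, and $C$
may change from one occurrence to the next. We put
$$
L=|\ln\eps|,\qquad \delta=\eps^{k+1/2}.
$$

{\bf The saddles.} By (A), $K_{mm}$ lies between two positive constants. The
function $V(\theta,\psi)=\min_mK$ is smooth, the minimum is attained at
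$m=O(\eps)$, and $V=-W+O(\eps)$. With $w=K_m$ we have
\begin{equation}\label{kin}
C^{-1}w^2\le K-V\le Cw^2 .
\end{equation}
At distance $O(\eps)$ from each zero of $W$, the function $V(\cdot,\psi)$ has
a nondegenerate maximum. We call these points the saddles, and the values of
$V$ there their heights. By (B),
$$
V_\psi=\eps^k\bigl[(c-f(\theta,0))W\sin\psi+O(\eps)\bigr].
$$
Since $W$ and $W_\theta$ are $O(\eps)$ at a saddle, both $V_\psi$ and
$V_{\theta\psi}$ are $O(\eps^{k+1})$ there. Consequently the position and the
height of each saddle have $\psi$-derivatives $O(\eps^{k+1})$.

Let $\Theta\subset\mathbb R$ be the $2\pi$-periodic set of positions of the
saddles at $\psi=0$. We label the saddles by the points of $\Theta$. Put
$\Delta(\theta)=\operatorname{dist}(\theta,\Theta)$ and
$V_*(\psi)=\max_\theta V$. The function $V_*$ is the greatest of the heights.
So $V_*=O(\eps)$, its Lipschitz constant is $O(\eps^{k+1})$, and
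$V_*-V\ge c_1\Delta^2-C\eps^{2k+2}$.

We measure the energy from the highest saddle:
$$
E=K-V_*(\psi)=K_0+O(\eps).
$$
By \eqref{kin},
\begin{equation}\label{w}
Cw^2\ge E+c_1\Delta^2-C\eps^{2k+2}.
\end{equation}
Along a solution, $K'=\eps K_\psi$. Hence, almost everywhere,
\begin{equation}\label{Edot}
E'=\eps^{k+1}\bigl[(cW+fK_0)\sin\psi+O(\eps)\bigr].
\end{equation}
In particular, $E$ changes by $O(\eps)$ in time $4\pi/\eps$. This gives the
following confinement property.

\begin{enumerate}
\item[(C)] If $E\le C\eps$ at some moment, then $K_0\le C\eps$ (with a larger
constant) during the following time $4\pi/\eps$. By (A), the solution does not
reach $|m|=m_1$ during that time.
\end{enumerate}

{\bf The second-order equation.} Since $K_{mm}>0$, the system \eqref{K} is
equivalent to
\begin{equation}\label{second}
\theta''=\Phi(\theta,\theta',\psi),\qquad
\Phi=K_{m\theta}K_m-K_{mm}K_\theta+\eps K_{m\psi},
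\end{equation}
where $m$ is found from $K_m=w=\theta'$. If $w$ lies above or below the range
of $K_m$, we define $\Phi$ by the same expression with $m=m_1$ or $m=-m_1$,
respectively. Then $\Phi$ is defined for all $w$, is continuous and bounded,
and has a Lipschitz constant $C_1$ in $w$.

At $w=0$ we have $\Phi=-K_{mm}V_\theta+O(\eps^{k+1})$. Fix $\kappa>0$,
independent of $\eps$, such that $W_{\theta\theta}>0$ within distance
$2\kappa$ of the zeros of $W$, and distinct zeros are more than $4\kappa$
apart. Each saddle stays within $O(\eps^{k+1})=o(\delta)$ of its label.
Therefore
\begin{equation}\label{repel}
\Phi(z+X,0,\psi)\ge c_2X\qquad
\text{for all } z\in\Theta,\ \delta\le X\le\kappa \text{ and all }\psi .
\end{equation}

\begin{lemma}
There is $c_0>0$ with the following property. Let
$N=\lfloor c_0/(\eps L)\rfloor$, and let $z\in\Theta$ label a saddle that is
highest at $\psi=\pi/4$. Consider the solution with $\theta=z+\delta$ and
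$\theta'=0$ at $\psi=\pi/4$. It increases strictly until it reaches
$z+\delta+2\pi N$, and this happens before $\psi=3\pi/4$.
\end{lemma}

\begin{proof}
We consider only times with $\pi/4\le\psi\le3\pi/4$. Initially
$E=O(\delta^2)=O(\eps^{k+2})$, by the choice of $z$. So $E$ and $K_0$ remain
$O(\eps)$, the solution stays in $|m|<m_1$, and $w$ is bounded. From
\eqref{Edot} we get
\begin{equation}\label{gain}
E'\ge\eps^{k+1}\left(\frac{c}{\sqrt2}\,W-C\eps\right)\ge-C\eps^{k+2}.
\end{equation}

{\it Leaving the first saddle.} Put $X=\theta-z$. As long as $X\le\kappa$,
inequality \eqref{repel} gives $w'>0$ whenever $w=0$. Thus $w>0$ after the
initial moment, and $w'\ge c_2X-C_1w$. Choose $\gamma>C_1$ with
$\gamma(\gamma-C_1)=c_2$. Then
$$
(w+\gamma X)'\ge(\gamma-C_1)(w+\gamma X).
$$
The quantity $w+\gamma X$ starts at $\gamma\delta$ and is bounded while
$X\le\kappa$. Hence $X$ reaches $\kappa$ in time at most $CL$. At that moment
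$E\ge-C\eps^{k+2}L$, by \eqref{gain}.

{\it Crossing an interval where $\Delta\ge\kappa$.} Each component of the set
$\{\Delta\ge\kappa\}$ has length between $\kappa$ and $2\pi$. On it $W$ is
bounded below by a positive constant, and so is $w^2$, by \eqref{w}. A
solution entering it with $w>0$ therefore crosses it in a time lying between
two positive constants. By \eqref{gain}, $E$ increases by at least
$3c_3\eps^{k+1}$ for some $c_3>0$. In particular, $E\ge2c_3\eps^{k+1}$ after
the first crossing.

{\it Passing over a saddle.} Suppose the solution enters a component of
$\{\Delta\le\kappa\}$ with $w>0$ and $E\ge2c_3\eps^{k+1}$. As long as
$E\ge c_3\eps^{k+1}$, inequality \eqref{w} gives
$w\ge c_4\sqrt{\eps^{k+1}+\Delta^2}$. The time spent in the component under
this condition is at most
$$
\int_{-\kappa}^{\kappa}\frac{dX}{c_4\sqrt{\eps^{k+1}+X^2}}\le CL .
$$
In this time $E$ can decrease by at most $C\eps^{k+2}L<c_3\eps^{k+1}$. So the
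condition $E\ge c_3\eps^{k+1}$ persists, and the solution passes through the
component. The next crossing restores $E\ge2c_3\eps^{k+1}$.

By induction, $\theta$ keeps increasing, and each advance by $2\pi$ takes time
at most $C_2L$. With $c_0=1/C_2$, the first $N$ turns take time at most
$1/\eps$. This is less than the available time $\pi/(2\eps)$.
\end{proof}

The functions
$$
\tilde K(\theta,m,\psi)=K(-\theta,m,-\psi),\qquad
\hat K(\theta,m,\psi)=K(-\theta,-m,\psi)
$$
also satisfy (A) and (B), with $\Theta$ replaced by $-\Theta$. A solution
$\theta(\tau)$ for $\tilde K$ gives the solution $-\theta(-\tau)$ for $K$, and
a solution $\theta(\tau)$ for $\hat K$ gives the solution $-\theta(\tau)$ for
$K$. We decrease $c_0$ so that the Lemma holds for all four functions obtained
from $K$ by these reflections.

\begin{proposition}
There is a closed interval $J$ of length less than $2\pi$ with the following
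property. Let $(\ell_j)_{j\in\mathbb Z}$ be integers whose increments
$n_j=\ell_{j+1}-\ell_j$ lie in $\{0,\dots,N\}$. Then \eqref{K} has a solution,
defined for all $\tau$, such that
\begin{equation}\label{itin}
\theta(2\pi j/\eps)\in J+2\pi\ell_j\ \text{ for all }j,\qquad
K_0\le C_0\eps\ \text{ for all }\tau .
\end{equation}
The constant $C_0$ does not depend on the sequence. If $(n_j)$ is periodic,
the solution can be chosen periodic, with $\theta$ taken modulo $2\pi$.

The same holds, possibly with another $J$, for increments in $\{-N,\dots,0\}$.
If one saddle is highest for all $\psi$, it holds for increments in
$\{-N,\dots,N\}$.
\end{proposition}

\begin{proof}
{\it The upper barrier.} Let $z_+$ be the point $z$ of the Lemma. Define
$\beta(\tau)$ for $2\pi j\le\psi\le2\pi(j+1)$ as follows. It equals
$z_++\delta+2\pi\ell_j$ until $\psi=2\pi j+\pi/4$. It then follows the
translated solution of the Lemma for exactly $n_j$ turns, and stays constant
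afterwards. The function $\beta$ is continuous, nondecreasing and piecewise
$C^2$, and
$$
\beta=z_++\delta+2\pi\ell_j\qquad\text{for }
-5\pi/4\le\psi-2\pi j\le\pi/4 .
$$
On each smooth piece, and at each junction, respectively,
\begin{equation}\label{upper}
\beta''\le\Phi(\beta,\beta',\psi),\qquad
\beta'(\tau+0)\le\beta'(\tau-0).
\end{equation}
Indeed, the first inequality is an equality on the moving pieces and follows
from \eqref{repel} on the constant ones. The second holds because each moving
piece starts with zero velocity and ends with positive velocity.

{\it The lower barrier.} Construct the upper barrier $\tilde\beta$ for
$\tilde K$ and the sequence $(-\ell_{-j})$, and put
$\alpha(\tau)=-\tilde\beta(-\tau)$. The function $\alpha$ is nondecreasing and
satisfies the inequalities opposite to \eqref{upper}. Also
$$
\alpha=z_--\delta+2\pi\ell_j\qquad\text{for }
-\pi/4\le\psi-2\pi j\le5\pi/4 ,
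$$
where $z_-\in\Theta$ labels a saddle that is highest at $\psi=-\pi/4$. We are
free to shift $z_-$ by a multiple of $2\pi$, and we choose
$z_+-2\pi<z_-\le z_+$. The interval $J=[z_--\delta,z_++\delta]$ then has
length at most $2\pi-3\kappa+2\delta<2\pi$.

We have $\alpha<\beta$ at $\psi=2\pi j$. During the next half-period $\alpha$
is constant and $\beta$ is nondecreasing. During the preceding half-period
$\beta$ is constant and $\alpha$ is nondecreasing. Hence $\alpha<\beta$
everywhere.

{\it A solution between the barriers.} We use the standard truncation argument
\cite{DH}. Suppose first that $(n_j)$ has period $n$. Put $T=2\pi n/\eps$ and
$\ell=\ell_n-\ell_0$. Both barriers increase by $2\pi\ell$ in time $T$. Let
$[\theta]$ be the point of the segment $[\alpha(\tau),\beta(\tau)]$ nearest to
$\theta$, and consider the problem
$$
\theta''=\Phi([\theta],\theta',\psi)+\theta-[\theta],\qquad
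\theta(\tau+T)=\theta(\tau)+2\pi\ell .
$$
For the $T$-periodic function $Y=\theta-2\pi\ell\tau/T$ it takes the form
$$
Y''-Y=\Phi([\theta],\theta',\psi)-\bigl([\theta]-2\pi\ell\tau/T\bigr).
$$
The right-hand side is continuous, $T$-periodic and bounded independently of
$Y$. The inverse of $d^2/d\tau^2-1$ is a compact operator from $C^0$ to $C^1$
on $T$-periodic functions. By Schauder's theorem the problem has a solution.

Suppose that the periodic function $\theta-\beta$ has a positive maximum. At
the point of maximum its left derivative is nonnegative and its right
derivative is nonpositive. By \eqref{upper}, the right derivative is not
smaller than the left one, so both vanish. For the right second derivative we
then get
$$
(\theta-\beta)''\ge\Phi(\beta,\beta',\psi)+(\theta-\beta)
-\Phi(\beta,\beta',\psi)>0,
$$
which is impossible at a maximum. Thus $\theta\le\beta$. In the same way
$\theta\ge\alpha$. So $\theta$ solves \eqref{second}, and
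$\theta\in J+2\pi\ell_j$ whenever $|\psi-2\pi j|\le\pi/4$.

{\it The extension of $\Phi$ is never used.} Each interval
$|\psi-2\pi j|\le\pi/4$ lasts for the time $\pi/(2\eps)$. By the mean value
theorem it contains a moment with $|\theta'|\le4\eps$. At that moment
$|m|<m_1$, and $E\le C\eps^2$ by \eqref{kin}. By (C), during the following
time $4\pi/\eps$ our function gives a solution of \eqref{K} with
$K_0\le C_0\eps$. These time intervals cover the real line, which proves
\eqref{itin}.

{\it Other sequences.} For an arbitrary sequence, keep $\ell_0$ and the
increments with $|j|\le q$, and continue the increments periodically. The
initial data at $\tau=0$ of the resulting solutions lie in a compact set. The
conditions \eqref{itin} are closed, so any limit point as $q\to\infty$ gives
the required solution.

Nonpositive increments are obtained by applying the result to $\hat K$.
Finally, suppose that one saddle $z$ is highest for all $\psi$. Then we can
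take $z_+=z_-=z$ for $K$, and $z_+=z_-=-z$ for $\hat K$. On a period with
$n_j<0$, use $\alpha=-\hat\beta$ and $\beta=-\hat\alpha$, where
$\hat\alpha,\hat\beta$ are the barriers for $\hat K$ with end values
$-\ell_j,-\ell_{j+1}$. For either sign of $n_j$ the barriers equal
$z\pm\delta+2\pi\ell_j$ near $\psi=2\pi j$. So the pieces fit together, and
the rest of the proof is unchanged.
\end{proof}

\section{Chaotic tumbling. Non-integrability.}

We return to the body. Along the solutions \eqref{itin}, the formulas of
Section~4 give $\rho=\sqrt{2a_1h}+O(1)$. By \eqref{pos}, in a frame that moves
horizontally with velocity $\mu/\lambda$, the body describes nearly circular
loops of radius $\sqrt{2a_1h}/\lambda+O(1)$. One loop corresponds to an
increase of $\psi$ by $2\pi$. The angle $\theta$ is the rotation angle of the
body relative to the radius vector of the loop. We call a full turn of
$\theta$ a somersault.

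\begin{theorem}\label{turns}
Let $\lambda>0$ and $a_1\le a_2$, and suppose that none of the cases
{\rm 1--3} holds. There is $c_*>0$ such that the following is true for all
large $h$. For any two-sided sequence of integers
$$
0\le n_j\le c_*\,\frac{h^{\sigma}}{\ln h},
$$
there is a motion of energy $h$ that makes $n_j$ net somersaults on its $j$-th
loop, in the sense of \eqref{itin}. Periodic sequences are realized by
periodic solutions of \eqref{eq}.

The same holds for somersaults in the opposite direction. If $a_1=a_2$ or
$\chi\ne0$, the direction can also be chosen freely on each loop.
\end{theorem}

\begin{proof}
Apply the Proposition to the functions $K$ of Section~4. Only the last
assertion needs a check. For $a_1=a_2$ there is one saddle modulo $2\pi$. For
$a_1<a_2$, equation \eqref{u} gives
$$
K=K_0+\eps\left(\frac{u_0(S-|\nu|\cos\psi)}{\lambda D}-m
+\frac{|\nu|a_1^{3/2}}{\lambda}\cos\psi\right)+O(\eps^2).
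$$
So the heights of the saddles near $0$ and $\pi$ differ by
$2\eps\sqrt{a_1}\,\chi/\lambda+O(\eps^2)$. If $\chi\ne0$, the same saddle is
highest for all $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In the cases 1--3 the integrals are those of Section~3. Suppose that none of
these cases holds and that $h$ is large.

{\it Entropy.} Let $\Pi$ be the return map of the section $\psi=0$
(mod $2\pi$). Let $\Lambda$ be the set of points of the section whose
solutions satisfy \eqref{itin} for some sequence with increments in
$\{0,\dots,N\}$. This set is compact and invariant under $\Pi$. The intervals
$J+2\pi\ell$, $\ell\in\mathbb Z$, are closed and disjoint. Hence the sequence
$(n_j)$ is uniquely determined by a point of $\Lambda$ and depends on it
continuously.

By the Proposition, this coding maps $\Lambda$ onto
$\{0,\dots,N\}^{\mathbb Z}$, and it carries $\Pi$ to the shift. The entropy of
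$\Pi$ on $\Lambda$ is therefore at least
$$
\ln(N+1)=(\sigma+o(1))\ln h .
$$
By \eqref{speed}, the return time is at most $2\pi a_2/\lambda+o(1)$. The
variational principle and Abramov's formula now give \eqref{ent}.

{\it Homoclinic orbits.} We use Katok's theorem \cite{Ka} in the form given in
\cite[Theorem S.5.9]{KM}. It states that if a $C^2$ diffeomorphism of a
compact surface has an ergodic invariant measure of positive entropy, then
every neighborhood of the support of this measure contains a hyperbolic
horseshoe. (Such a measure is hyperbolic by Ruelle's inequality.)

The orbits through $\Lambda$ stay away from $|m|=m_1$. Multiply $K$ by a
smooth function of $m$ that equals $1$ near these orbits and $0$ near
$m=\pm m_1$, and identify $m=m_1$ with $m=-m_1$. The period map becomes a
diffeomorphism of the torus that coincides with $\Pi$ near $\Lambda$. By the
variational principle, $\Lambda$ carries an ergodic measure of positive
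entropy. So $\Pi$ itself has a horseshoe, and this proves (i).

{\it Absence of integrals.} The argument is classical; compare \cite{Mo}. Let
$F$ be a real-meromorphic integral on $\mathcal E_h$. It induces a meromorphic
function on the section, invariant under the analytic map $\Pi$. The section
is two-dimensional, so the points near which neither $F$ nor $1/F$ is analytic
are isolated. The horseshoe is compact and has infinitely many periodic points
with transverse homoclinic orbits. We can therefore choose such a point $O$
near which $F$ is analytic, after replacing $F$ by $1/F$ if necessary.

By invariance, $F=F(O)$ on the unstable manifold of $O$. By the inclination
lemma, infinitely many distinct arcs of this manifold accumulate on the local
unstable manifold. On every short segment transverse to the latter, the
analytic function $F-F(O)$ thus has an accumulation point of zeros, and
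vanishes identically. These segments fill an open subset of the section. Since
$\mathcal E_h$ is connected, $F$ is constant on it. This proves (ii).

Finally, let $F$ be a real-meromorphic integral on the whole phase space.
Apart from isolated values of $h$, it restricts to a meromorphic integral on
$\mathcal E_h$. By (ii), $dF\wedge dH=0$ on an open set, and hence
identically. So $F$ is functionally dependent on $H$.
\end{proof}

\noindent\textbf{Remark.} \textit{The restriction on the directions in
Theorem~\ref{turns} cannot be dropped for all bodies. Consider the case of
Hess type from \cite{BM}. In our normalization it is $s=0$, $a_1<a_2$,
$\eta=0$, $\xi^2=b(a_1^{-1}-a_2^{-1})$. By \eqref{eq}, the function
$F=M-\xi p_2-\lambda b/a_1$ satisfies $\dot F=\xi p_1F/b$, so its sign is
preserved. Since $p_2=-\rho\sin\theta$,}
$$
b\,\dot\theta=F-\xi\rho\sin\theta+O(1).
$$
\textit{Let $\rho$ be large. If $F\ge0$, then $\dot\theta>0$ wherever
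$\sin\theta=-\operatorname{sgn}\xi$. If $F\le0$, then $\dot\theta<0$ wherever
$\sin\theta=\operatorname{sgn}\xi$. So no motion with large $\rho$ makes full
somersaults in both directions. Theorem~\ref{main} nevertheless applies to
this case when $\mu\ne0$.}

\medskip
\noindent\textbf{Remark.} \textit{The threshold $h_0$ depends on the
parameters. The classification concerns integrals on the whole phase space,
and we make no claim about integrals that exist only on a low energy level. We
also do not claim that the order of growth in \eqref{ent} is exact.}

\end{document}
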